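\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Critical handles and the degree of a polarisation]{Critical handles
bound the degree of a symplectic polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the complement of a Donaldson hypersurface of degree $d\geq2$
in a closed, integral symplectic manifold $(M^{2n},\omega)$ needs at least
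one, and at least $2^{-n}\binom dn\int_M\omega^n$, cells of dimension~$n$.
Thus the number of critical handles bounds the degree, uniformly in $M$ and
with the optimal exponent, and for $d\geq n$ it bounds the volume as well.
The case without critical handles is the Biran--Cieliebak conjecture, proved
by Geiges--Sporbeck--Zehmisch. The volume bound does not extend to all
$d\geq2$: for each $n\geq3$ we construct polarisations of degree two and
arbitrarily large volume whose complements are Weinstein with a fixed number
of handles.
\end{abstract}

\subjclass[2020]{53D35, 57R17, 57R20, 57R95}

\maketitle

\section{Polarisations and their complements}
Throughout, $(M,\omega)$ is a closed, connected symplectic manifold of
dimension $2n$ whose symplectic class has an integral lift
$[\omega]\in H^2(M)$. Coefficients are integral unless indicated otherwise.
A \textbf{polarisation} of \textbf{degree} $d$ is a pair $(M,\Sigma)$, where
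$\Sigma$ is a closed symplectic submanifold of codimension~$2$ Poincar\'e
dual to $d[\omega]$. One calls $\Sigma$ a \textbf{Donaldson hypersurface}.
Such hypersurfaces exist for all large $d$ by \cite{dona96}, and
Giroux~\cite{giro17} showed that they can be chosen with Weinstein
complement. We write
\[ X:=M\setminus\Sigma\qquad\text{and}\qquad V:=\int_M\omega^n, \]
and refer to the positive integer $V$ as the \textbf{volume}.

Let $h(X)$ be the least number of $n$-cells in a finite CW-complex homotopy
equivalent to~$X$. It is at least the Betti number $b_n(X;\F_p)$ for every
prime~$p$. If $X$ is Stein or Weinstein, then $h(X)$ is a lower bound for the
number of \emph{critical} handles, meaning those of index~$n$. In particular,
$h(X)=0$ if $X$ is subcritical.

\section{Polarisations with few critical handles}
Biran and Cieliebak~\cite{bici01} conjectured that a K\"ahler polarisation
with subcritical complement has degree~$1$. Geiges, Sporbeck and
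Zehmisch~\cite{gsz21} proved this for all polarisations whose complement has
the homology of a finite complex of dimension less than~$n$. They showed
that $d[\omega]$ is then indivisible modulo torsion. Later, Bae, Kang and
Kim~\cite[Corollary~1.4]{bkk23} derived this indivisibility from the
vanishing of the symplectic homology of~$X$, under an assumption
on~$c_1(X)$. Both results give criteria for $d=1$, and neither restricts the
degree once its criterion fails.

Our main result covers every polarisation. Its first part contains the
theorem of~\cite{gsz21}, without any hypothesis above the middle dimension.
The other parts are quantitative.

\begin{thm}
\label{thm:main}
Let $(M^{2n},\Sigma)$ be a polarisation of degree $d$ and volume~$V$, and
let $p$ be a prime.
\begin{itemize}
\item[(a)] If $H_n(X;\F_p)=0$, then $d[\omega]$ is not divisible by $p$ in
$H^2(M)/\mathrm{torsion}$.
\item[(b)] If $d\geq2$, then
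\[ h(X)\geq 2^{-n}\binom dn V. \]
Here $h(X)$ may be replaced by $b_n(X;\F_p)$ if $d$ is a power of~$p$, or if
$p$ divides $d$ and $X$ has the homotopy type of a complex of dimension at
most~$n$.
\item[(c)] Either $d=1$ or $d\leq 2n\,h(X)^{1/n}$. If $d\geq\max\{n,2\}$,
then
\[ d^nV\leq(2n)^n\,h(X). \]
\end{itemize}
\end{thm}

The inequalities in (c) are optimal up to a factor depending only on~$n$.
Indeed, the complement of a smooth complex hypersurface of degree $e$ in
$\CP^n$ is obtained, up to homotopy, by attaching $(e-1)^n$ cells of
dimension $n$ to a generic hyperplane section~\cite[Theorem~1]{dipa03}, and
that section is an affine manifold of complex dimension $n-1$. With
$\omega=l\omega_{\mathrm{FS}}$ and $e=dl$ we get $h(X)\leq d^nV$ for all $d$
and~$l$.

For $d=1<n$ the volume is not bounded in terms of~$h(X)$. The hypersurface
$\{w_0^kz_0+w_1^kz_1=0\}$ in $\CP^1\times\CP^{n-1}$ defines a polarisation of
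volume $nk$ with $X\simeq S^2$. One might hope that degree one is the only
exception. For globally generated line bundles this is so, and the classical
formula for the class of a projective variety yields the sharp estimate. Set
\[ e_i(d):=\frac{(d-1)^{i+1}+(-1)^i}{d}. \]

\begin{prop}
\label{prop:spanned}
Let $L$ be an ample, globally generated line bundle on a projective manifold
$M$ of complex dimension~$n$, let $[\omega]=c_1(L)$, and let $\Sigma$ be a
smooth divisor of $L^{\otimes d}$, where $d\geq2$. Then
\[ h(X)\geq(-1)^n\chi(X)\geq e_n(d)\,V+2e_{n-1}(d)\,(V-1). \]
The second inequality is an equality for $(\CP^n,\mathcal O(1))$.
\end{prop}

In particular, $V\leq h(X)+1$ in this situation, even for $d=2$. For
symplectic manifolds, however, the hope is unfounded.

\begin{thm}
\label{thm:two}
For every $n\geq3$ there are polarisations $(M_k,\Sigma_k)$, $k\geq0$, of
degree~$2$ of simply connected symplectic $2n$-manifolds $(M_k,\omega_k)$
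with the following properties.
\begin{itemize}
\item[(i)] The volume of $M_k$ is $V_0+2k^2$, with $V_0$ independent of~$k$.
\item[(ii)] On $M_k\setminus\Sigma_k$ there is a Liouville vector field for
$\omega_k$ which is gradient-like for an exhausting Morse function. The
number of critical points is finite and independent of~$k$.
\end{itemize}
\end{thm}

By \cite[Chapter~13]{ciel12}, these complements also carry Stein structures
with a fixed number of handles. Altogether, in dimensions four and six
$h(X)$ bounds the volume of polarisations of degree $d$ if and only if
$d\geq n$. We do not decide whether it bounds the volume for $3\leq d<n$, nor
do we find the best constant in Theorem~\ref{thm:main}.

Part (a) of Theorem~\ref{thm:main} refines the use made in \cite{gsz21} of
ideas of Kulkarni and Wood~\cite{kuwo80}. For (b) we use the signatures of a
cyclic branched cover. The method of bounding Betti numbers by these
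signatures is due to Rokhlin~\cite{rokh71} and Hsiang--Szczarba~\cite{hssz71}
in dimension four, and to Thomas--Wood~\cite{thwo74} in general. Their bounds
involve the Pontryagin classes of~$M$, over which we have no control. We
eliminate these classes by using all signatures at once: they are values of
one polynomial, whose leading coefficient depends only on the volume.
Theorem~\ref{thm:two} is proved by twisting a product along a Lagrangian
surface of genus two.

\section{Intersection forms and the signature polynomial}
This section is purely topological. Let $M$ be any closed, connected,
oriented smooth $2n$-manifold, and $i\colon\Sigma\to M$ the inclusion of a
closed, oriented submanifold of codimension~$2$ with Poincar\'e dual
$\sigma\in H^2(M)$. As before, $X=M\setminus\Sigma$.

\begin{lem}
\label{lem:half}
If $\sigma$ is divisible by the prime $p$ modulo torsion, then the rational
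Betti numbers $b_n(M)$ and $b_{n-1}(\Sigma)$ are at most $2b_n(X;\F_p)$.
\end{lem}

\begin{proof}
For a finitely generated abelian group $A$, put
$r_p(A)=\dim(A\otimes\F_p)$. This is the least number of generators of
$A\otimes\Z_{(p)}$ over the principal ideal domain $\Z_{(p)}$, so it does not
increase on passing to subgroups or quotients. By the universal coefficient
theorem, $r_p(H^n(X))$ and $r_p(H_n(X))$ are at most $b_n(X;\F_p)$.

Suppose that $A$ is free with a unimodular bilinear form, and that this form
is divisible by $p$ on a subgroup~$A'$. The image of $A'$ in $A\otimes\F_p$
is then isotropic, whence
\[ \operatorname{rank}A\leq2r_p(A/A'). \]

First take $A=H^n(M)/\mathrm{torsion}$, and let $A'$ be the image of the
Gysin homomorphism $i_!\colon H^{n-2}(\Sigma)\to H^n(M)$. We have
\[ \langle i_!a\cup i_!a',[M]\rangle
=\langle a\cup a'\cup i^*\sigma,[\Sigma]\rangle\equiv0\pmod p, \]
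and the cokernel of $i_!$ embeds in $H^n(X)$. This gives the bound
on~$b_n(M)$.

Next take $A=H^{n-1}(\Sigma)/\mathrm{torsion}$, and let $A'$ be the image
of~$i^*$. Now
\[ \langle i^*a\cup i^*a',[\Sigma]\rangle
=\langle a\cup a'\cup\sigma,[M]\rangle\equiv0\pmod p, \]
and the cokernel of $i^*$ embeds in $H^n(M,\Sigma)\cong H_n(X)$.
\end{proof}

Assume from now on that $\sigma=dx$, with $x\in H^2(M)$ and $d\geq2$. Let
$\pi\colon L\to M$ be the complex line bundle with $c_1(L)=x$. There is a
transverse section $s$ of $L^{\otimes d}$ with oriented zero set~$\Sigma$,
and
\[ \tM:=\{v\in L : v^{\otimes d}=s(\pi(v))\} \]
is a $d$-fold cyclic cover of $M$ branched along~$\Sigma$. The group $G$ of
$d$th roots of unity acts on $\tM$ by scalar multiplication. It fixes
$\Sigma$, whose normal bundle in $\tM$ is $L|_\Sigma$, and acts freely on
$\tX:=\tM\setminus\Sigma$. For $0\leq j<d$, let
$E_j\subset H^n(\tM;\C)$ be the eigenspace of the character
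$\zeta\mapsto\zeta^j$ of~$G$.

\begin{lem}
\label{lem:eigen}
Let $0<j<d$. Then $\dim E_j\leq h(X)$. If $d$ is a power of~$p$, then
$\dim E_j\leq b_n(X;\F_p)$. If $X$ has the homotopy type of a complex of
dimension at most~$n$, then
\[ \dim E_j=(-1)^n\chi(X)\leq b_n(X;\F_p) \]
for every prime $p$ dividing~$d$.
\end{lem}

\begin{proof}
The group $G$ acts trivially on $H^*(\tM,\tX;\C)\cong H^{*-2}(\Sigma;\C)$.
Hence the $j$th eigenspaces in the cohomology of $\tM$ and of $\tX$ agree in
all degrees. Given a finite CW-model of~$X$, they are computed by a twisted
cellular cochain complex with one generator for each cell. This proves the
first claim.

The differentials of that complex are matrices over $\Z[\xi]$, where
$\xi=\rme^{2\pi\rmi j/d}$. If the order of $\xi$ is a power of~$p$, there is
a ring homomorphism $\Z[\xi]\to\F_p$ with $\xi\mapsto1$. It turns the complex
into the untwisted one over~$\F_p$, and it cannot increase the rank of a
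matrix. So $\dim E_j\leq b_n(X;\F_p)$ for such~$j$, which proves the second
claim.

Under the last assumption, all eigenspaces with $j\neq0$ vanish in degrees
above~$n$. By Poincar\'e duality on $\tM$ they vanish below $n$ as well.
Thus $\dim E_j=(-1)^n\chi(X)$ for all $j\neq0$, and we may apply the
preceding paragraph to $j=d/p$.
\end{proof}

The form $\langle a\cup\overline{a'},[\tM]\rangle$ on $H^n(\tM;\C)$ is
hermitian for $n$ even. For $n$ odd it becomes so after multiplication by
$\pm\rmi$, where we choose the sign to match the conventions
of~\cite{atsi68}. Let $\tau_j$ be its signature on~$E_j$. The signature of a
manifold whose dimension is not divisible by $4$ is taken to be zero. The
next lemma recasts the computation of the $\tau_j$ in \cite{rokh71,thwo74}.

\begin{lem}
\label{lem:poly}
There is a real polynomial
\[ P(t)=\frac{2^n}{n!}\langle x^n,[M]\rangle\,t^n
+\text{terms of lower degree} \]
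such that $P(j)=\tau_j$ for $0<j<d$, and
\[ P(0)=\sign M-\sign\Sigma,\qquad P(d)=\sign M+\sign\Sigma. \]
\end{lem}

\begin{proof}
Let $\mathcal L(\Sigma)$ be the Hirzebruch class of~$\Sigma$, and put
$y=\rme^{2x}$. For $\zeta\in G\setminus\{1\}$, the $G$-signature theorem
\cite[Theorem~6.12]{atsi68}, see also~\cite{hirz69}, says that
\[ \sum_{j=0}^{d-1}\tau_j\zeta^j=
\Bigl\langle\frac{\zeta y+1}{\zeta y-1}\,\mathcal L(\Sigma),[\Sigma]
\Bigr\rangle. \]
From $(\zeta y-1)\sum_{j=0}^{d-1}(\zeta y)^j=y^d-1$ and
$\sum_{j=0}^{d-1}\zeta^j=0$ we obtain the identity
\[ \frac{\zeta y+1}{\zeta y-1}
=1+2\sum_{j=0}^{d-1}\zeta^j\,\frac{y^j-1}{y^d-1} \]
of formal power series in~$x$. Define
\[ R(t):=2\Bigl\langle\frac{\rme^{2tx}-1}{\rme^{2dx}-1}\,
\mathcal L(\Sigma),[\Sigma]\Bigr\rangle. \]
Then $R(0)=0$, $R(d)=2\sign\Sigma$, and
\[ \sum_{j=0}^{d-1}\bigl(\tau_j-R(j)\bigr)\zeta^j-\sign\Sigma=0
\qquad\text{for all }\zeta\in G\setminus\{1\}. \]
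A polynomial of degree less than $d$ that vanishes on $G\setminus\{1\}$ has
all its $d$ coefficients equal. Moreover $\tau_0=\sign M$, since $E_0$ is the
pull-back of $H^n(M;\C)$. Therefore $P:=R+\sign M-\sign\Sigma$ takes the
stated values.

For $l\geq1$, the coefficient of $t^l$ in
$(\rme^{2tx}-1)/(\rme^{2dx}-1)$ is a power series in $x$ with initial term
$2^lx^{l-1}/(2d\cdot l!)$. Since $\dim\Sigma=2n-2$ and
$\langle x^{n-1},[\Sigma]\rangle=d\langle x^n,[M]\rangle$, the function $R$ is
a polynomial of degree at most $n$ with the claimed coefficient of~$t^n$.
\end{proof}

We also need a discrete form of Chebyshev's inequality. It follows from the
usual one by passing to Bernstein polynomials.

\begin{lem}
\label{lem:cheb}
If $P(t)=at^n+\cdots$ is a real polynomial of degree $n\geq1$, and $d\geq n$,
then
\[ \max_{j=0,\ldots,d}|P(j)|\geq2^{1-2n}\,n!\binom dn|a|. \]
\end{lem}

\begin{proof}
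For $u\in[0,1]$, the number
\[ \widehat P(u):=\sum_{j=0}^dP(j)\binom dju^j(1-u)^{d-j} \]
is a convex combination of the~$P(j)$. The operator $P\mapsto\widehat P$
sends $\binom tl$ to $\binom dlu^l$. So $\widehat P$ has degree $n$ and
leading coefficient $n!\binom dna$. By Chebyshev's theorem, a monic
polynomial of degree $n$ has supremum norm at least $2^{1-2n}$ on $[0,1]$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:spanned}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If $n$ is even, the class $[\omega]^{n/2}$ shows that $b_n(M)>0$. If $n$
is odd, the class $i^*[\omega]^{(n-1)/2}$ shows that $b_{n-1}(\Sigma)>0$. By
Lemma~\ref{lem:half}, divisibility of $d[\omega]$ by $p$ modulo torsion
therefore forces $b_n(X;\F_p)>0$.

(b) We may assume $d\geq n$. Let $b$ denote $h(X)$ or, under one of the
additional assumptions, $b_n(X;\F_p)$. Consider the polynomial $P$ of
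Lemma~\ref{lem:poly} for $x=[\omega]$. Lemma~\ref{lem:eigen} gives
$|P(j)|\leq b$ for $0<j<d$. At most one of $\sign M$ and $\sign\Sigma$ is
non-zero, so Lemma~\ref{lem:half} gives $|P(0)|=|P(d)|\leq2b$. By
Lemma~\ref{lem:cheb},
\[ 2b\geq2^{1-2n}\,n!\binom dn\cdot\frac{2^n}{n!}\,V=2^{1-n}\binom dnV. \]

(c) For $d\geq\max\{n,2\}$, both inequalities follow from (b), because
$\binom dn\geq(d/n)^n$ and $V\geq1$. For $2\leq d<n$ we have $h(X)\geq1$
by~(a), and hence $d\leq2n\,h(X)^{1/n}$.
\end{proof}

\begin{rem}
The degree is also bounded by the middle homology alone, whatever the
homotopy type of~$X$. Unless $d$ divides
$\operatorname{lcm}(1,\ldots,n-1)$, it has a prime power factor $p^a\geq n$
with $a\geq1$. Regard $(M,\Sigma)$ as a polarisation of degree $p^a$ for the
form $(d/p^a)\omega$. Then (b) gives $d^nV\leq(2n)^nb_n(X;\F_p)$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:spanned}]
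Since $X$ is affine, the first inequality follows from
Lemma~\ref{lem:eigen}. Cutting successively with general divisors of~$L$, we
obtain smooth varieties $M=Y_n\supset Y_{n-1}\supset\ldots\supset Y_0$. Put
$Y_{-1}=Y_{-2}=\emptyset$ and
\[ \delta_l:=(-1)^l\bigl(\chi(Y_l)-2\chi(Y_{l-1})+\chi(Y_{l-2})\bigr). \]
Then $\delta_0=V$ and $\delta_1\geq2V-2$. For $l\geq2$, Poincar\'e duality
and the weak Lefschetz theorem give Landman's formula, cf.~\cite{klei86},
\begin{align*}
\delta_l={}&\bigl(b_l(Y_l)-b_{l-2}(Y_l)\bigr)
+2\bigl(b_{l-1}(Y_{l-1})-b_{l-1}(Y_l)\bigr)\\
&+\bigl(b_{l-2}(Y_{l-2})-b_{l-2}(Y_l)\bigr).
\end{align*}
Each summand is non-negative by the hard or the weak Lefschetz theorem.

With $x=c_1(L)$ and $u=x/(1+x)$, the adjunction formula reads
\[ \chi(Y_{n-i})=\langle c(M)u^i,[M]\rangle,\qquad
\chi(X)=\Bigl\langle\frac{c(M)}{1+dx},[M]\Bigr\rangle. \]
The expansion
\[ \frac1{1+dx}=\frac{1-u}{1+(d-1)u}=(1-u)^2\sum_{i\geq0}(-1)^ie_i(d)u^i \]
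now yields $(-1)^n\chi(X)=\sum_{i=0}^ne_i(d)\delta_{n-i}$. As $e_i(d)\geq0$,
the second inequality follows. For $(\CP^n,\mathcal O(1))$ we have
$\delta_l=0$ for all $l\geq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}
We use the following normal form, see \cite{naga68} and
\cite[Chapter~V]{gust77}. If a Liouville form $\lambda$ vanishes at every
point of a closed submanifold $Y$ of half the dimension, then a neighbourhood
of $Y$ can be identified with a neighbourhood of the zero section in $T^*Y$
such that $\lambda$ is the canonical $1$-form. The Liouville field is then
$Z=r\partial_r$, where $r$ is the fibre norm of any metric on~$Y$.

Suppose, moreover, that a function $\varphi$ satisfies $\rmd\varphi(Z)>0$
for $r>0$. Then $\varphi$ can be changed in an arbitrarily small
neighbourhood of~$Y$, keeping this property, so as to equal $r^2-C$ near~$Y$.
Indeed, one may take
\begin{equation}
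\label{eqn:interpol}
(1-\kappa(r))(r^2-C)+\kappa(r)\varphi,
\end{equation}
where $\kappa$ is a cut-off function increasing from $0$ to~$1$, and $C$ is
a large constant.

We normalise $\rmd^c=\frac{\rmi}{4\pi}(\overline\partial-\partial)$, so that
$\omega_{\mathrm{FS}}=\rmd\rmd^c\log|z|^2$ gives area $1$ to a line. For any
number of variables we write $q(z)=\sum z_\nu^2$.

\subsection*{The fibre}
Let $m=n-2\geq1$, $(F,\omega_F)=(\CP^m,\omega_{\mathrm{FS}})$ and
$Q=\{q=0\}\subset F$. On $F\setminus Q$ put
\[ \varphi_F=\log\frac{|z|^2}{|q(z)|},\qquad\lambda_F=\rmd^c\varphi_F. \]
Then $\rmd\lambda_F=\omega_F$, and the Liouville field $Z_F$ is a positive
multiple of the gradient of~$\varphi_F$. Each point of $F\setminus Q$ has the
form $[v\cos t+\rmi v'\sin t]$, with $v,v'$ real orthonormal vectors and
$0\leq t<\pi/4$, and there $\varphi_F=-\log\cos2t$. So the critical set of
$\varphi_F$ is its minimum set~$\RP^m$.

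Let $S^1=\R/\Z$ act on $\C^{m+1}$ by real rotations in the variables
$(z_0,z_1)$, with generating vector field~$\xi$. The action preserves $q$,
$\varphi_F$ and $\lambda_F$. The function
\begin{equation}
\label{eqn:mu}
\mu:=\lambda_F(\xi)=(\rmd^c\log|z|^2)(\xi)
=\frac{2\operatorname{Im}(z_0\overline z_1)}{|z|^2}
\end{equation}
is smooth on all of $F$ and satisfies $\rmd\mu=-i_\xi\omega_F$. In unitary
coordinates diagonalising the action, $\mu$ is the difference of two
barycentric coordinates on the moment simplex of~$F$. Integration over that
simplex gives
\begin{equation}
\label{eqn:musquare}
\int_F\mu^2\omega_F^m=\frac2{(m+1)(m+2)}=\binom n2^{-1}.
\end{equation}

\subsection*{The base}
Choose a smooth complex surface $B\subset\CP^3$ such that $B\cap\RP^3$ has a
component $\Lambda$ that is an orientable surface of genus two. To find
one, take a regular defining function of such a surface in $\R^3$, and
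$C^1$-approximate it on a large ball by a generic real polynomial. By the
Lefschetz theorem, $B$ is simply connected.

Write $w$ for the homogeneous coordinates on $\CP^3$, and
$\omega_B=\omega_{\mathrm{FS}}|_B$. On $B\setminus\{q(w)=0\}$ put
$\psi=\log(|w|^2/|q(w)|)$ and $\lambda_B=\rmd^c\psi$. The function $\psi$ is
minimal along~$\Lambda$, so $\lambda_B$ vanishes there. Fix a hyperbolic
metric on~$\Lambda$. The normal form identifies a neighbourhood of $\Lambda$
in $B\setminus\{q(w)=0\}$ with $\{r\leq r_2\}\subset T^*\Lambda$. For
$0<r\leq r_2$ we have $\lambda_B\neq0$, hence $\rmd\psi\neq0$ and
$\partial_r\psi>0$.

Fix $0<r_1<r_2$. By \eqref{eqn:interpol} there are $r_0\in(0,r_1)$ and a
function $\widehat\psi$ on $\{r\leq r_1\}$ that equals $\psi$ near $r=r_1$,
equals $r^2-C$ for $r\leq r_0$, and has $\partial_r\widehat\psi>0$ for $r>0$.

\subsection*{The untwisted polarisation}
Let $M_0=B\times F$, $\omega_0=\omega_B+\omega_F$ and
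$L_0=\mathcal O(1,1)$. Choose a holomorphic section $T$ of $L_0^{\otimes2}$
that vanishes transversely. Let $\rho$ be a function on $B$ equal to $0$ on
$\{r\leq r_1\}$ and to $1$ outside $\{r<r_2\}$. Consider the section
\begin{equation}
\label{eqn:section}
s=q(w)q(z)+\varepsilon\rho(w)T(w,z)
\end{equation}
of $L_0^{\otimes2}$, with zero set~$\Sigma_0$. Using the Fubini--Study metric
and its Chern connection, define on $M_0\setminus\Sigma_0$
\[ \varphi=-\log\|s\|,\qquad
\lambda=-\frac1{4\pi}\operatorname{Im}\frac{\nabla s}{s}. \]
Then $\rmd\lambda=\omega_0$, and $\lambda=\rmd^c\varphi$ wherever $s$ is
holomorphic. The Liouville field $Z$ satisfies
$\rmd\varphi(Z)\,\omega_0^n=n\,\rmd\varphi\wedge\lambda\wedge\omega_0^{n-1}$.
Since $\rmd\varphi=-\operatorname{Re}(\nabla s/s)$, it follows that
$\rmd\varphi(Z)$ is a positive multiple of
$|\partial s|^2-|\overline\partial s|^2$; cf.~\cite[Lemma~12]{giro17}. We
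examine three regions.

Over $\{r\leq r_1\}$, the hypersurface is $\{r\leq r_1\}\times Q$, and we
have $\lambda=\lambda_B+\lambda_F$ and $\varphi=\psi+\varphi_F$.

Over $\{r_1\leq r\leq r_2\}$, the holomorphic section $q(w)q(z)$ has nowhere
vanishing covariant derivative. Along its zero set this holds by
transversality, and elsewhere because $\rmd\psi\neq0$. By compactness,
$|\overline\partial s|<|\partial s|$ on this region for small~$\varepsilon$.
So here $\Sigma_0$ is a symplectic submanifold, positively cooriented by~$s$,
and $\rmd\varphi(Z)>0$.

Over the rest of~$B$, the section $s$ is holomorphic. The pencil spanned by
$q(w)q(z)$ and $T$ has a smooth member, and hence only finitely many singular
ones. We may thus fix a small $\varepsilon>0$ for which $s$ vanishes
transversely. The critical points of $\varphi$ in this region then form a
compact subset of its interior, disjoint from~$\Sigma_0$. Choose a
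$C^2$-small function~$g$, supported near that set, which makes $\varphi+g$ a
Morse function on the region. Replace $\varphi,\lambda,\omega_0$ by
$\varphi+g$, $\lambda+\rmd^cg$, $\omega_0+\rmd\rmd^cg$. This affects neither
$[\omega_0]$ nor a neighbourhood of~$\Sigma_0$. In this region the Liouville
field is now a gradient of~$\varphi$, with a finite number $N$ of critical
points.

All further changes take place over $\{r<r_1\}$, so we suppress $g$ from the
notation.

\subsection*{The twist}
The unit cotangent bundle of the hyperbolic surface $\Lambda$ has a coframe
$\alpha,\beta,\gamma$ with
\[ \rmd\alpha=\gamma\wedge\beta,\qquad\rmd\gamma=\alpha\wedge\beta. \]
Here $\alpha$ is the canonical form, $\gamma$ is the Levi-Civita connection
form, and $\alpha\wedge\beta$ is the lifted area form. These are the forms
behind McDuff's example in~\cite{mcdu91}. For $r>0$ we have
$\lambda_B=r\alpha$ and
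$\omega_B=\rmd r\wedge\alpha+r\,\gamma\wedge\beta$.

Let $f(r)$ be a non-increasing function, equal to $1/(2\pi)$ near $0$ and
supported in $[0,r_0)$. The form
\[ \theta:=\rmd(f\gamma)=f'\,\rmd r\wedge\gamma+f\,\alpha\wedge\beta \]
extends smoothly over~$\Lambda$, and by zero to all of~$B$. Multiplying out,
one finds
\begin{equation}
\label{eqn:theta}
\theta\wedge\omega_B=0,\qquad
\theta^2=-\frac{ff'}{r}\,\omega_B^2\geq0,\qquad
\rmd r\wedge\lambda_B\wedge\theta=0.
\end{equation}
The unit cotangent bundle has volume $8\pi^2$, so
$\int_B\theta^2=8\pi^2f(0)^2=2$. By~\eqref{eqn:theta}, the form
$\omega_B+t\theta$ is symplectic for \emph{every} $t\in\R$. Lines of
symplectic forms of this kind underlie the non-log-concave
Duistermaat--Heckman measures of Karshon~\cite{kars96}; see
also~\cite{lin07}. What matters for us is that $\theta$ is supported
near~$\Lambda$, where the hypersurface is $S^1$-invariant.

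Pull back the unit cotangent bundle of~$\Lambda$, with its connection, to
$\{r\leq r_0\}$. Over $r>0$ it has a tautological trivialisation, in which
the connection form is $\rmd\vartheta+\gamma/(2\pi)$, with
$\vartheta\in\R/\Z$. Replace this form by $\rmd\vartheta+f\gamma$, and extend
the bundle and the connection trivially over~$B$. The $k$th power is a
principal circle bundle $C_k\to B$ with a connection form $\eta_k$ such that
$\rmd\eta_k=k\theta$. Both are trivialised outside the support of~$f$.

Define
\[ M_k:=C_k\times_{S^1}F,\qquad
\omega_k:=\omega_B+\omega_F+\rmd(\mu\eta_k). \]
This is the usual minimal coupling form. Its horizontal and vertical spaces
are orthogonal, and it restricts to $\omega_B+k\mu\theta$ and $\omega_F$ on
them, respectively. Hence $\omega_k$ is symplectic. As an $F$-bundle
over~$B$, the manifold $M_k$ is simply connected. By \eqref{eqn:musquare}
and~\eqref{eqn:theta},
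\[ \int_{M_k}\omega_k^n
=\binom n2\Bigl(\int_B\omega_B^2+k^2\int_B\theta^2\int_F\mu^2\omega_F^m\Bigr)
=\binom n2\deg B+2k^2. \]
This proves~(i).

Our manifold is the projectivisation of the vector bundle
$C_k\times_{S^1}\C^{m+1}$. By~\eqref{eqn:mu}, the form
$\rmd^c\log|z|^2+\mu\eta_k$ descends to a connection form on its Hopf circle
bundle. So $\omega_k$ represents $c_1(L_k)$, where $L_k$ is the tensor
product of $\mathcal O_B(1)$ with the fibrewise hyperplane bundle. Since
$q(z)$ is invariant and $\rho$ vanishes on $\{r\leq r_1\}$, formula
\eqref{eqn:section} defines a transverse section of $L_k^{\otimes2}$. Let
$\Sigma_k$ be its zero set. Over $\{r\leq r_1\}$ this is $C_k\times_{S^1}Q$,
whose tangent space is the sum of the horizontal space and~$TQ$. Elsewhere it
agrees with~$\Sigma_0$. Thus $\Sigma_k$ is symplectic and positively
cooriented, and $(M_k,\Sigma_k)$ is a polarisation of degree~$2$.

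\subsection*{The handles}
On the part of $M_k\setminus\Sigma_k$ over $\{r\leq r_1\}$, put
\[ \lambda_k=\lambda_B+\lambda_F+\mu\eta_k,\qquad
\varphi_k=\widehat\psi+\varphi_F. \]
Extended by $\lambda$ and~$\varphi$, these give a primitive of $\omega_k$ and
an exhausting function on $M_k\setminus\Sigma_k$. The form $\lambda_k$
restricts to $\lambda_B$ on horizontal vectors, and to $\lambda_F$ on
vertical ones. Its Liouville field $Z_k$ is therefore the sum of $Z_F$ and
the horizontal lift of $W_{k\mu}$, where $W_t$ is defined by
$i_{W_t}(\omega_B+t\theta)=\lambda_B$. From \eqref{eqn:theta} we get
\[ \rmd r(W_t)\,(\omega_B+t\theta)^2
=2\,\rmd r\wedge\lambda_B\wedge(\omega_B+t\theta)=r\,\omega_B^2, \]
so $\rmd r(W_t)>0$ for $r>0$ and all~$t$. For $r\leq r_0$ we have
$\widehat\psi=r^2-C$, and for $r\geq r_0$ we have $W_t=r\partial_r$. It
follows that $\rmd\varphi_k(Z_k)>0$ over $\{r\leq r_1\}$, except along
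\[ \Lambda_k:=C_k|_\Lambda\times_{S^1}\RP^m. \]

The form $\lambda_k$ vanishes at every point of this closed $n$-manifold. By
the normal form and~\eqref{eqn:interpol}, we may assume that near $\Lambda_k$
the pair $(\lambda_k,\varphi_k)$ consists of the canonical form on
$T^*\Lambda_k$ and, up to a constant, the squared fibre norm.

Being an $\RP^m$-bundle over a surface of genus two, $\Lambda_k$ has a Morse
function with $6(m+1)=6(n-1)$ critical points. Use a small multiple of it to
perform the standard perturbation of the Weinstein structure on a cotangent
bundle \cite[Example~11.12]{ciel12}, cut off away from the zero section. This
changes $\lambda_k$ by an exact form. The new Liouville field is
gradient-like for the perturbed function, whose critical points near
$\Lambda_k$ are non-degenerate and correspond to those of the chosen Morse
function. In total there are $N+6(n-1)$ critical points, for every~$k$. This
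proves~(ii).\qed

\end{document}
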